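# Divisible ramification and completed cycles: the stationary theory of all target curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leigh computed one intersection number on his moduli space of stable maps with ramification divisible by $r$: the virtual degree of the branch morphism for $\mathbb P^1$ relative to one point. We compute the whole stationary descendant theory, for every target curve, all relative conditions, and markings with arbitrary $r$-spin twists. The $k$-th descendant with twist $a$ is an explicit multiple of the completed $(rk+a+1)$-cycle. For $\mathbb P^1$ with at most two relative points we also give a closed formula for the push-forward of the virtual class. The argument yields a proof of Zvonkine's $r$-ELSV formula without topological recursion.

## 1. Introduction

We work over $\mathbb C$, use rational Chow groups, and fix $r\ge1$. Write $(x)_k=x(x+1)\cdots(x+k-1)$. A partition $\mu$ has length $\ell(\mu)$, and $\mathfrak z(\mu)=|\mathrm{Aut}\,\mu|\prod\mu_i$. For partitions $\lambda,\eta$ of $d$, put
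$$\mathbf f_\eta(\lambda)=\frac{d!}{\mathfrak z(\eta)}\frac{\chi^\lambda_\eta}{\dim\lambda},\qquad \mathbf c_j(\lambda)=\frac1j\sum_{i\ge1}\Big[(\lambda_i-i+\tfrac12)^j-(-i+\tfrac12)^j\Big].$$
Thus $\mathbf c_j$ is the completed $j$-cycle without its constant term.

Let $\mathsf C_j$ be the operator on $\Lambda=\mathbb Q[[p_1,p_2,\dots]]$ that multiplies the Schur function $s_\lambda$ by $\mathbf c_j(\lambda)$. The connected $r$-spin Hurwitz numbers $H_g(\mu)$ are defined by
$$H=\log\big(e^{u\mathsf C_{r+1}}e^{p_1}\big)=\sum_{g,\mu}H_g(\mu)\frac{u^mp_\mu}{|\mathrm{Aut}\,\mu|},\qquad rm=2g-2+\ell(\mu)+|\mu|.\tag{1}$$

### 1.1 Previous results

Okounkov and Pandharipande [OP1, OP2] proved that, in the Gromov–Witten theory of any curve, the stationary descendant $\tau_k(\mathsf{pt})$ corresponds to $1/k!$ times the completed $(k+1)$-cycle.

Zvonkine conjectured that, for $\ell=\ell(\mu)$ and $2g-2+\ell>0$,
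$$H_g(\mu)=r^{m+\ell+2g-2}\prod_i\frac{(\mu_i/r)^{\lfloor\mu_i/r\rfloor}}{\lfloor\mu_i/r\rfloor!}\int_{\overline{\mathcal M}^{1/r}_{g,\bar\mu}}\frac{c(-R\pi_*L)}{\prod_i(1-\frac{\mu_i}r\psi_i)}.\tag{2}$$
Here $\bar\mu_i\in\{0,\dots,r-1\}$ is the residue of $-1-\mu_i$, and $\overline{\mathcal M}^{1/r}_{g,\bar\mu}$ parametrises $r$-th roots $L$ of $\omega(-\sum\bar\mu_ix_i)$. After partial results in [KLPS, BKLPS], Dunin-Barkowski, Kramer, Popolitov and Shadrin [DKPS] proved (2) and its orbifold version by topological recursion.

Leigh [L1, L2] constructed the space of stable maps with divisible ramification and its virtual class. For $\mathbb P^1$ relative to one point, he showed that the virtual degree of the branch morphism is $m!$ times the right side of (2). He also announced a geometric proof of (2) by degeneration. To my knowledge that proof has not appeared, and for $r>1$ the invariants have not been computed for other targets, for more relative points, or with descendants.

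### 1.2 New results

Let $X$ be a smooth connected projective curve of genus $g_X$, and let $D\subset X$ be a finite set, possibly empty. Fix $d\ge1$ and partitions $\eta=(\eta^y)_{y\in D}$ of $d$.

Let $M$ be Jun Li's space of stable maps to $(X,D)$ with these profiles and with interior markings $x_1,\dots,x_n$. Domains may be disconnected, but **every connected component has positive degree**. We order the relative markings and divide virtual classes by $\prod_y|\mathrm{Aut}\,\eta^y|$.

Let $\pi:C\to M$ and $f:C\to X$ be the universal curve and map, and let $Q$ be the sum of the relative markings. The logarithmic differential of the map to the expanded target is a section $\delta$ of
$$\mathcal R=\omega_\pi(Q)\otimes f^*\omega_X(D)^{-1}.$$

Choose twists $0\le a_i\le r-1$. Put $A=\sum a_ix_i$, with canonical section $s_A$. Let $M^{1/r}$ parametrise a point of $M$ together with an $r$-twisted structure at the nodes, a line bundle $L$, an isomorphism $L^r\cong\mathcal R(-A)$, and a section $\sigma$ of $L$ with
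$$s_A\sigma^r=\delta .$$
Put $m=\deg L$. Section 2 gives $M^{1/r}$ a virtual class of dimension $m+n$. For $n=0$ and $|D|\le 1$, these are Leigh's space and class, up to the conventions above.

Let $\zeta=\frac1r c_1\langle\mathcal R,f^*\mathcal O(x)\rangle$, where $x\in X$ is a point and $\langle\,,\rangle$ is the Deligne pairing. Define
$$\Big\langle\zeta^b\prod_i\tau_{k_i,a_i}\,\Big|\,\eta\Big\rangle^X_d=\int_{[M^{1/r}]^{\rm vir}}\zeta^b\prod_i\psi_i^{k_i}\,\mathrm{ev}_i^*\mathsf{pt}.$$
The domain genus is fixed by the dimension condition $m=b+\sum k_i$.

**Theorem A.** *For all $r,X,D,d,\eta,b,k_i,a_i$,*
$$\Big\langle\zeta^b\prod_i\tau_{k_i,a_i}\,\Big|\,\eta\Big\rangle^X_d=\sum_{\lambda\vdash d}\Big(\frac{\dim\lambda}{d!}\Big)^{2-2g_X}\mathbf c_{r+1}(\lambda)^b\prod_{y\in D}\mathbf f_{\eta^y}(\lambda)\prod_i\frac{\mathbf c_{rk_i+a_i+1}(\lambda)}{\big(\frac{a_i+1}r\big)_{k_i}}.$$

Every completed cycle occurs, for every $r$. The case $r=1$ is the Okounkov–Pandharipande correspondence, with degree-zero components removed.

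**Corollary B.** *For connected domains of positive degree,*
$$\Big\langle\zeta^b\prod_i\tau_{k_i,a_i}\,\Big|\,\eta\Big\rangle^{\circ}=(r!)^b\prod_i\frac{(rk_i+a_i)!}{\big(\frac{a_i+1}r\big)_{k_i}}\;\Big\langle\tau_r(\mathsf{pt})^b\prod_i\tau_{rk_i+a_i}(\mathsf{pt})\,\Big|\,\eta\Big\rangle^{\circ}_{\rm GW},$$
*where the last bracket is the ordinary relative Gromov–Witten invariant of $(X,D)$. In particular, for every $X$, the virtual degree of Leigh's branch morphism $M^{1/r}\to\mathrm{Sym}^mX$ is the Hurwitz number with $m$ completed $(r+1)$-cycles.*

The combination of [L2] and [DKPS] is the case $X=\mathbb P^1$, $|D|=1$, $n=0$.

Let $\upsilon:M^r\to M$ parametrise the same data as $M^{1/r}$, without $\sigma$.

**Theorem C.** *Let $X=\mathbb P^1$ and $|D|\le2$. Then $\pi_*\mathcal R$ is a vector bundle, of rank $v$ say. Put*
$$\theta_e=\upsilon_*\Big(\sum_{i+j=e}r^{v-i}c_i(\pi_*\mathcal R)\,c_j(-R\pi_*L)\cap\upsilon^*[M]^{\rm vir}\Big).$$
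*The push-forward of $[M^{1/r}]^{\rm vir}$ to $M$ is $\theta_{\deg\mathcal R-m}$, and $\theta_e=0$ for $e>\deg\mathcal R-m$.*

We do not treat non-stationary insertions or orbifold targets.

### 1.3 Method

The virtual class is obtained from $[M]^{\rm vir}$ by an operator that depends only on a neighbourhood of the zeros of $\delta$. The usual degeneration and localisation formulas therefore apply. Localisation shows that certain rational functions of a ramification order $z$ have no pole at $z=0$. We prove that this property characterises the completed $(r+1)$-cycle. The Taylor expansion at $z=0$ then gives all descendants. Formula (2) is not assumed; it comes out of the proof.

The reduction to $\mathbb P^1$ and the interpolation in $z$ follow the strategy of [OP1, OP2]. The operator in Section 5 is essentially the adjoint of the $\mathcal A$-operator of [KLPS]. Section 4.2 extends Leigh's fixed-locus computation. Deriving relations from polynomiality in an equivariant parameter, as in Lemma 2, is a familiar device; compare [CJ].

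## 2. The root operator

### 2.1 Construction

Let $B$ be a separated Deligne–Mumford stack of finite type. A *datum* over $B$ consists of a family $\pi:C\to B$ of possibly disconnected prestable curves, a line bundle $\mathcal R$ on $C$, a section $\delta$ of $\mathcal R$, and a relative effective divisor $A$ in the smooth locus. We require two conditions.

* **(D1)** In each geometric fibre, the union $C^0$ of the components on which $\delta$ vanishes identically contains no connected component, and $H^1(C^0,\mathcal R)=0$.
* **(D2)** The nodes at which $\delta$ vanishes form an open and closed subset of the singular locus of $\pi$.

Let $B^{\rm tw}\to B$ parametrise twisted curves with coarse space $C$ and a balanced stabiliser of order $r$ at each node. Étale locally it is obtained by taking $r$-th root stacks of the smoothing parameters [Ol]. So it is proper and flat of degree one.

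Let $B^r\to B^{\rm tw}$ parametrise $r$-th roots $L$ of $\mathcal R(-A)$. This map is proper and étale [Ch]. Write $\upsilon:B^r\to B$ for the composite.

Let $S(L)$ and $S(\mathcal R)$ be the abelian cones over $B^r$ that parametrise sections. Consider
$$P:S(L)\to S(\mathcal R),\qquad\sigma\mapsto s_A\sigma^r.$$
This map is homogeneous. Since the curves are reduced, the preimage of the zero section is set-theoretically the zero section. By the graded Nakayama lemma, $P$ is finite. Let $Z\to B^r$ be its base change along $\delta$, again denoted $P$.

The map $P$ has a relative obstruction theory dual to
$$\mathbb T=R\pi_*\big[\,L\xrightarrow{\ rs_A\sigma^{r-1}\ }\mathcal R\,\big],$$
with $L$ in degree $0$. It commutes with base change, and it is compatible with the obstruction theories of $S(L)$ and $S(\mathcal R)$, which are dual to $R\pi_*L$ and $R\pi_*\mathcal R$. For $A=0$ this is Leigh's construction [L2, §5.3]. In general, $\mathbb T$ is the relative tangent complex of the map of derived section spaces, and [STV] applies. Concretely, the obstruction to lifting a solution $\sigma$ is the Čech hypercohomology class given by local lifts.

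On $Z$, the complex $\mathbb T$ has amplitude $[0,1]$. Indeed, at a geometric point, its second cohomology is $H^1$ of the cokernel of $L\to\mathcal R$. For $r=1$ this cokernel has finite support. For $r>1$ it surjects onto $\mathcal R|_{C^0}$ with kernel of finite support. In both cases $H^1=0$, using (D1).

Hence the virtual pull-back $P^!$ of [Ma] is defined, and we put
$$\Theta=\upsilon_*P_*P^!\upsilon^*:A_*(B)\to A_*(B).$$
This operator is defined after any base change. By [Ma, §4] it commutes with proper push-forward, flat pull-back and Gysin maps. For a $\mathbb C^*$-equivariant datum, we define $\Theta$ on equivariant Chow groups using the spaces $B\times^{\mathbb C^*}(\mathbb C^{N}\setminus0)$ for large $N$.

### 2.2 Two properties

**Lemma 1 (locality).** *If two data over $B$ are isomorphic on open neighbourhoods of $\{\delta=0\}\cup A$, their operators agree. The operator of a disjoint union is the product of the operators.*

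*Proof.* Where $\delta\ne0$, any solution $\sigma$ trivialises $L$. So a solution $(L,\sigma)$ on a neighbourhood of $\{\delta=0\}\cup A$ extends to the whole curve, uniquely up to unique isomorphism. Also, $[L\to\mathcal R]$ is acyclic where $\delta\neq0$, and solutions lift uniquely there. Thus $\mathbb T$ and the obstruction classes can be computed on the neighbourhood.

By (D2), we may form the stack $B^\circ\to B$ of curves twisted only at the nodes where $\delta=0$. Let $Z^\circ\to B^\circ$ be the stack of solutions $(L,\sigma)$ on these curves. By the first paragraph,
$$Z=Z^\circ\times_{B^\circ}B^{\rm tw},$$
compatibly with obstruction theories. The map $B^r\to B^{\rm tw}$ is étale, and $B^{\rm tw}\to B^\circ$ is proper and flat of degree one. Hence $\Theta$ equals pull-back followed by push-forward along $Z^\circ\to B^\circ\to B$. This diagram and its obstruction theory depend only on the neighbourhood.

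For a disjoint union, the stacks are fibre products over $B$ and $\mathbb T$ is a direct sum. ∎

For a $K$-theory class $K$, write $e_s(K)=\sum_i s^{\mathrm{rk}K-i}c_i(K)$.

**Lemma 2.** *Suppose $H^1(\mathcal R)=0$ on every fibre. For $\alpha\in A_*(B)$, the expression*
$$\upsilon_*\Big(\frac{e_{rs}(\pi_*\mathcal R)}{e_s(R\pi_*L)}\cap\upsilon^*\alpha\Big)$$
*is a polynomial in $s$ with constant term $\Theta\alpha$.*

*Proof.* We prove the corresponding statement for $P_*P^!\alpha'$, for any $\alpha'\in A_*(B^r)$. By proper push-forward we may replace $B^r$ by a quasi-projective variety and take $\alpha'$ to be its fundamental class.

Then $R\pi_*L=[E_0\to E_1]$ with $E_0,E_1$ vector bundles, and $S(L)\subset E_0$ is the zero locus of the induced section of $E_1$. Let $\mathbb C^*$ scale sections of $L$, with equivariant parameter $s$. After inverting $s$, the class of the total space of $E_0$ is $0_*(\alpha'/e_s(E_0))$. So
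$$[S(L)]^{\rm vir}=0_*\Big(\frac{e_s(E_1)}{e_s(E_0)}\cap\alpha'\Big).$$

The cone $S(\mathcal R)$ is the vector bundle $\pi_*\mathcal R$. The finite map $P$ is equivariant when this bundle is given weight $r$. Therefore
$$0^!P_*[S(L)]^{\rm vir}=\frac{e_{rs}(\pi_*\mathcal R)}{e_s(R\pi_*L)}\cap\alpha'.$$
The left side is defined without inverting $s$, so it is a polynomial.

Now put $s=0$. The Gysin maps $0^!$ and $\delta^!$ agree, because both invert flat pull-back to $S(\mathcal R)$. By functoriality, $[S(L)]^{\rm vir}=P^![S(\mathcal R)]$. Since $\delta^!$ commutes with $P_*$ and $P^!$, the constant term is $P_*P^!\alpha'$. ∎

### 2.3 Stable maps

Consider maps to expanded targets, including degenerate and rubber targets, with positive degree on every connected component. The section $\delta$ is nonzero at the relative markings and at nodes lying over nodes of the target. It vanishes at all other nodes. This gives (D2).

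The subcurve $C^0$ is the contracted locus. On each connected component $E$ of $C^0$, the bundle $\mathcal R$ is $\omega_E$ twisted by a nonempty set of attaching points. This gives (D1).

For $B=M$ we have $Z=M^{1/r}$, and we define
$$[M^{1/r}]^{\rm vir}=P^!\upsilon^*[M]^{\rm vir}.$$
It has dimension $m+n$, since $M$ has virtual dimension $\deg\mathcal R+n$. Its push-forward to $M$ is $\Theta[M]^{\rm vir}$.

Leigh's obstruction theories form compatible triples along $M^{1/r}\to M^r\to M$ [L2, §§5.2, 5.4]. By functoriality of virtual pull-backs, his class agrees with ours.

**Proof of Theorem C.** The group $H^1(\mathcal R)$ is dual to $H^0(f^*\omega_X(D)(-Q))$. If $|D|\le1$, this bundle has nonpositive degree on every irreducible component and negative degree on every connected component. If $|D|=2$, it is $\mathcal O(-Q)$, and $Q$ meets every connected component. In both cases it has no sections. Apply Lemma 2 and compare powers of $s$, using $v-\mathrm{rk}\,R\pi_*L=\deg\mathcal R-m$. ∎

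## 3. Degeneration

Suppose first that $n=0$. The degree of $\mathcal R$ is positive on each contracted component, by stability. On any other component it is the number of zeros of $\delta$. So $\deg\mathcal R\ge0$, and stability makes the degree positive over each rubber level.

Consequently, if $m=0$, the map is a cover of $X$ by a smooth curve, unramified outside $D$. Such covers are isolated and unobstructed, and $\Theta=1$ on them. Burnside's formula gives
$$\langle\ |\,\eta\rangle_d^X=\sum_{\lambda\vdash d}\Big(\frac{\dim\lambda}{d!}\Big)^{2-2g_X}\prod_y\mathbf f_{\eta^y}(\lambda).\tag{3}$$

An *insertion* $I$ is either $\zeta$ or some $\tau_{k,a}$. Put
$$\phi_I(\lambda)=\sum_{\mu\vdash|\lambda|}\mathfrak z(\mu)\,\langle I\,|\,\mu\rangle^{\mathbb P^1}\,\mathbf f_\mu(\lambda),\qquad\phi_I(\emptyset)=0.$$

**Proposition 3.** *The invariant $\langle I_1\cdots I_q\,|\,\eta\rangle^X_d$ is obtained by inserting the factor $\prod_j\phi_{I_j}(\lambda)$ into the sum (3).*

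*Proof.* Blow up $(x,0)$ in $X\times\mathbb A^1$, where $x\notin D$. This degenerates $X$ to $X\cup\mathbb P^1$. Represent the point class in $I_q$ by the strict transform of $\{x\}\times\mathbb A^1$. Represent the point classes in the other insertions by sections that avoid the new $\mathbb P^1$.

The space of stable maps to this family carries a datum, with $\omega_X$ replaced by the relative dualising sheaf. By Li's degeneration formula [Li], its virtual class restricts to $[M]^{\rm vir}$ over $1\in\mathbb A^1$. Over $0$ it restricts to
$$\sum\mathfrak z(\mu)\,\mathrm{gl}_*\big([M(X;\eta,\mu)]^{\rm vir}\times[M(\mathbb P^1;\mu)]^{\rm vir}\big),$$
summed over $\mu\vdash d$ and over all splittings of the genus and markings. All connected components of a glued domain have positive degree exactly when this holds on both sides.

The operator $\Theta$ commutes with both restrictions and with $\mathrm{gl}_*$. Since $\delta\ne0$ at the glued nodes, Lemma 1 shows that $\Theta$ is the product of the operators of the two sides. The Deligne pairing is additive over the two sides, so each factor $\zeta$ becomes the class $\zeta$ of the side containing its point. Thus
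$$\langle I_1\cdots I_q\,|\,\eta\rangle^X_d=\sum_{\mu\vdash d}\mathfrak z(\mu)\,\langle I_1\cdots I_{q-1}\,|\,\eta,\mu\rangle^X_d\,\langle I_q\,|\,\mu\rangle^{\mathbb P^1}.$$
The result follows by induction from (3). ∎

We encode numbers $J(\mu)$ by the vector $\sum J(\mu)p_\mu$. We encode numbers $J(\eta,\mu)$ by the operator $p_\eta\mapsto\mathfrak z(\eta)\sum_\mu J(\eta,\mu)p_\mu$. In the absence of insertions, the empty map contributes $1$.

Call $(\mathbb P^1,\{\infty\})$ the *cap* and $(\mathbb P^1,\{0,\infty\})$ the *tube*. By Proposition 3, the tube with insertion $I$ gives the operator
$$F_I:s_\lambda\mapsto\phi_I(\lambda)s_\lambda,$$
and the cap with insertion $I$ gives the vector $F_Ie^{p_1}$. All coefficients of $e^{p_1}=\sum\frac{\dim\lambda}{|\lambda|!}s_\lambda$ are nonzero. Hence an operator that is diagonal in the Schur basis is determined by its value on $e^{p_1}$.

Write $F=F_\zeta$. Theorem A is now reduced to the identities
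$$F=\mathsf C_{r+1},\qquad F_{\tau_{k,a}}=\frac{\mathsf C_{rk+a+1}}{\big(\frac{a+1}r\big)_k}.\tag{4}$$

## 4. Localisation

Let $\mathbb C^*$ act on $\mathbb P^1$ with tangent weight $t$ at $0$. We pass to a finite cover of the torus when fractional weights occur. We weight every contribution by $u^m$. Since all expressions are homogeneous, we set $t=1$ in the results.

### 4.1 The rubber factor

For the cap, a fixed locus is *simple* if its target is not expanded. Let
$$V=\sum V_g(\mu)\frac{u^mp_\mu}{|\mathrm{Aut}\,\mu|},\qquad V_{k,a}=\sum V_g(\mu;k,a)\frac{u^mp_\mu}{|\mathrm{Aut}\,\mu|}$$
collect the contributions of the connected simple loci to $\Theta[M]^{\rm vir}$. In $V$ there is no interior marking. In $V_{k,a}$ there is one marking, of twist $a$, with integrand $\psi^k\mathrm{ev}^*[0]$; here $rm=2g-2+\ell(\mu)+|\mu|-a$. In both sums $\mu\ne\emptyset$ and $m\ge0$. By Lemma 1, the disconnected simple loci contribute $e^V$ and $V_{k,a}e^V$.

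We use the Graber–Vakil localisation formula [GV]. The remaining fixed loci arise by gluing a space of rubber maps over $\infty$ to a simple locus along a profile $\eta$. Their contribution is the product of the simple contribution, the factor $\mathfrak z(\eta)$, and the rubber virtual class divided by $-t-\Psi$. Here $\Psi$ is the target cotangent class at the gluing point.

By Lemma 1, $\Theta$ respects this product. Let $U_\infty$ be the identity plus the operator encoding the rubber integrals of $\Theta/(-t-\Psi)$. By the start of Section 3, $U_\infty=1+O(u)$. Define $U_0$ in the same way for rubber over $0$.

Let $W_{k,a}$ be the vector of equivariant cap integrals of $\psi^k\mathrm{ev}^*[0]$ with twist $a$. Its $u^k$ coefficient has equivariant degree zero, so
$$[u^k]\,W_{k,a}=F_{\tau_{k,a}}e^{p_1}.\tag{5}$$

**Proposition 4.** *We have $e^V=e^{uF}e^{p_1}$ and $W_{k,a}=e^{-uF}\big(V_{k,a}e^V\big)$.*

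*Proof.* Equivariant integrals of negative degree vanish. So the equivariant cap without insertions is $e^{p_1}$, and the equivariant tube without insertions is the identity. Localisation gives
$$e^{p_1}=U_\infty e^V,\qquad W_{k,a}=U_\infty(V_{k,a}e^V),\qquad 1=U_\infty U_0.$$

On the tube, lift $\zeta$ to $\frac1rc_1\langle\mathcal R,f^*\mathcal O(\infty)\rangle$. The domain of a fixed map has three parts.

* On the cylinders over the rigid $\mathbb P^1$, the section $\delta$ trivialises $\mathcal R$ equivariantly.
* On the rubber part over $0$, the bundle $f^*\mathcal O(\infty)$ is equivariantly trivial.
* On the rubber part over $\infty$, the bundle $f^*\mathcal O(\infty)$ is trivial of weight $-t$.

Hence $\zeta$ restricts to $-tm_\infty$, where $rm_\infty$ is the degree of $\mathcal R$ on the last part.

The equivariant integral of $\zeta$ therefore vanishes for $m=0$. It equals $F$ for $m=1$, and it vanishes for $m>1$ by degree. So
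$$uF=-(u\,\partial_uU_\infty)\,U_0.$$
Since $U_0=U_\infty^{-1}$, we get $\partial_uU_\infty=-FU_\infty$, and hence $U_\infty=e^{-uF}$. ∎

### 4.2 The simple loci

Put
$$w(z)=r\,\frac{z^{\lfloor z/r\rfloor}}{\lfloor z/r\rfloor!},\qquad\gamma(z)=\frac{z^z}{z!}.$$
For a vector of twists $\mathbf a$, let $\Omega_g(\mathbf a)$ be the push-forward of $1/e_{1/r}(R\pi_*L)$ from $\overline{\mathcal M}^{1/r}_{g,\mathbf a}$ to the moduli space of stable curves.

We compute $\Theta$ on each simple locus by the equivariant form of Lemma 2. The expression there is the expansion at $s=\infty$ of a rational function of $s$ and $t$. The expansion is a polynomial, so the rational function equals that polynomial. We may therefore cancel common factors and put $s=0$.

**Stable vertices.** Suppose $2g-2+\ell+n>0$, where $n\in\{0,1\}$. The domain consists of a contracted curve $C_v\in\overline{\mathcal M}_{g,\ell+n}$, joined at nodes $o_i$ to totally ramified covers $C_i$ of degree $\mu_i$. The ordinary localisation contribution [GV] is
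$$\prod_i\gamma(\mu_i)\cdot\frac{c(\mathbb E^\vee)}{\prod_i(1-\mu_i\psi_i)},$$
where $\mathbb E$ is the Hodge bundle.

To compute $\Theta$, restrict $\mathcal R$ and $L$ to $\bigsqcup C_i$, and treat the restrictions and the kernels separately.

On $C_i$, the invariant section $\delta$ identifies $\mathcal R$ with $\mathcal O(\mu_io_i)$. So the sections of $\mathcal R$ have weights $j/\mu_i$ for $0\le j\le\mu_i$. The sections of $L$ have weights $j/\mu_i$ for $0\le j\le\lfloor\mu_i/r\rfloor$, up to a torsion line bundle from the base. The resulting factor is
$$\frac{\prod_{j=0}^{\mu_i}(rs+j/\mu_i)}{\prod_{j=0}^{\lfloor\mu_i/r\rfloor}(s+j/\mu_i)}\Bigg|_{s=0}=\frac{w(\mu_i)}{\gamma(\mu_i)}.$$

The kernel for $\mathcal R$ is $\omega_{C_v}$ with weight $1$. It contributes $c(\mathbb E)$.

For $L$, push the kernel forward along the map that forgets the orbifold structure at the $o_i$. The result is an $r$-th root of $\omega_{C_v}(-\sum\bar\mu_io_i-A)$, with weight $1/r$. Conversely, each such root arises from a unique root on the whole curve. Indeed, each edge has a unique root, whose automorphisms act simply transitively on the gluings at the node. So the stack of roots maps with degree one to the space of $r$-spin curves, and this kernel contributes $\Omega_g$.

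Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ now gives
$$V_g(\mu)=\prod_iw(\mu_i)\int\frac{\Omega_g(\bar\mu)}{\prod_i(1-\mu_i\psi_i)},\qquad V_g(\mu;k,a)=\prod_iw(\mu_i)\int\frac{\Omega_g(\bar\mu,a)\,\psi_{\ell+1}^k}{\prod_i(1-\mu_i\psi_i)}.\tag{6}$$

**Unstable vertices.** There are three cases, all in genus zero.

*One edge of degree $d$, without marking.* The ordinary contribution is $\gamma(d)/d^2$. Here $\mathcal R=\mathcal O((d-1)\cdot0)$ and $L=\mathcal O(m\cdot0)$, with $rm=d-1$. The stack of roots has degree $1/r$, so $\Theta=d^m/(m!\,\gamma(d))$. Thus
$$V_0(d)=\frac{d^{m-2}}{m!}.\tag{7}$$

*One edge of degree $d$, with the marking over $0$.* The ordinary contribution is $\gamma(d)/d$, and $\psi=-1/d$. The formula for $\Theta$ is the same, now with $rm=d-1-a$. Thus
$$V_0(d;k,a)=\Big(\frac{-1}d\Big)^k\,\frac{d^{m-1}}{m!}.\tag{8}$$

*Two edges of degrees $d$ and $z$ meeting at a node, with $r\mid d+z$.* The ordinary contribution is $\gamma(d)\gamma(z)/(d+z)$. Put $\epsilon=1$ if $r\mid d$, and $\epsilon=0$ otherwise. Besides the two edge factors, $\Theta$ has a factor $1/r$ from the stack of roots and a factor $r^{-\epsilon}$ from the fibre of $L$ at the node. Write $d=rm+a+1$ with $0\le a<r$. Then
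$$V_0(d,z)=r^{-1-\epsilon}\,\frac{w(d)w(z)}{d+z}=\frac{d^m}{m!}\,\frac{w(z)}{d+z}.\tag{9}$$

Call a function on the positive integers $z$ in a residue class modulo $r$ *regular* if it agrees with a rational function having no pole at $z=0$. It then has a well-defined Taylor series at $0$.

**Proposition 5.** *Fix $(g,\mu)\ne(0,\emptyset)$, and let $a\in\{0,\dots,r-1\}$ be the residue of $2g-2+\ell(\mu)+|\mu|$. On the class $z\equiv-1-a$, the function $V_g(\mu,z)/w(z)$ is regular. If $\mu\ne\emptyset$, its Taylor series is $\sum_kV_g(\mu;k,a)z^k$.*

*Proof.* In the stable range, $\bar z=a$, and we expand $1/(1-z\psi_{\ell+1})$ in (6). The remaining case follows from (8) and (9). ∎

## 5. A computation in the infinite wedge

We identify $\Lambda$ with the completed charge-zero infinite wedge, as in [OP1]. Let $E_{x,y}$, for $x,y\in\mathbb Z+\frac12$, be the normally ordered matrix units. Then
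$$p_1=\sum_xE_{x+1,x},\qquad z\,\partial_{p_z}=\sum_xE_{x-z,x},\qquad\mathsf C_j=\sum_x\frac{x^j}jE_{x,x}.$$
Commutators of such operators agree with matrix commutators up to scalars. The vector $v_{x,j}=E_{x+j,x}\cdot1$ has degree $j$, and it vanishes unless $x<0<x+j$.

Let $(\cdot)_+$ remove the term independent of the $p_i$, and let $\Delta G(x)=G(x+1)-G(x)$. Consider $Y=\sum_xG(x)E_{x-z,x}$, with $G$ a polynomial and $z\ge0$. Up to a scalar, $[Y,p_1]=\sum_x\Delta G(x)E_{x-z+1,x}$. Iterating gives the identity of vectors
$$\big(e^{-p_1}Ye^{p_1}\big)_+=\sum_{x<0<x+j}\frac{\Delta^{z+j}G(x)}{(z+j)!}\,v_{x,j}.\tag{10}$$

Fix $a\in\{0,\dots,r-1\}$. Write $z=rN-a-1\ge1$, so that $w(z)=rz^{N-1}/(N-1)!$. Put $\mathsf C=\mathsf C_{r+1}$ and
$$\mathcal B(z)=\frac{u^{-N}}{w(z)}\Big(e^{-p_1}e^{-u\mathsf C}\,\partial_{p_z}\,e^{u\mathsf C}e^{p_1}\Big)_+.$$
The operator $e^{-H}e^{u\mathsf C}e^{p_1}$ fixes $1$ and preserves the series without constant term. Therefore
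$$\frac{u^{-N}}{w(z)}\,(\partial_{p_z}H)_+=e^{-H}e^{u\mathsf C}e^{p_1}\,\mathcal B(z).\tag{11}$$

**Lemma 6.**

1. *The series $\mathcal B(z)$ contains no negative powers of $u$, and all its coefficients are regular. For $m\geq0$,*
$$[u^m]\,\mathcal B(z)=z^m\,\frac{e^{-p_1}\mathsf C_{rm+a+1}e^{p_1}}{\big(\frac{a+1}r\big)_m}+O(z^{m+1}).$$
2. *For $(g,\mu)\ne(0,\emptyset)$, the function $H_g(\mu,z)/w(z)$ is regular.*

*Proof.* We have $e^{-u\mathsf C}z\partial_{p_z}e^{u\mathsf C}=\sum_xG_z(x)E_{x-z,x}$, where
$$G_z(y)=\exp\Big(u\,\frac{y^{r+1}-(y-z)^{r+1}}{r+1}\Big)=\exp\big(uzy^rq(z/y)\big),\qquad q(v)=\frac{1-(1-v)^{r+1}}{(r+1)v}.$$
Note that $q(0)=1$. For any polynomial $G$, expansion at $y=\infty$ gives
$$\frac{\Delta^eG(x)}{e!}=[y^{-1}]\frac{G(y)}{\prod_{i=0}^e(y-x-i)}.$$
Hence, for $j\ge-1$ and $m\ge-N$,
$$\frac{1}{z\,w(z)}\,[u^{N+m}]\frac{\Delta^{z+j}G_z(x)}{(z+j)!}=\frac{z^m\,(N-1)!}{r\,(N+m)!}\,\Phi_{m,j,x}(z),\tag{12}$$
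where
$$\Phi_{m,j,x}(z)=[v^{rm+a+1-j}]\;\frac{q(zv)^{N+m}}{\prod_{i=0}^{z+j}\big(1-(x+i)v\big)}.$$

The logarithm of the last fraction has coefficients polynomial in $z$, because $N$ and the power sums $\sum_{i=0}^{z+j}(x+i)^e$ are polynomial in $z$. The power-sum formulas remain valid at $z=0$. So $\Phi_{m,j,x}$ is a polynomial, and
$$\Phi_{m,j,x}(0)=[v^{rm+a+1-j}]\prod_{i=0}^j\big(1-(x+i)v\big)^{-1}.\tag{13}$$

*Part 1.* By (10), the coefficient of $u^mv_{x,j}$ in $\mathcal B(z)$ is (12), with $j\ge1$. If $m<0$, then $rm+a+1-j<0$, so the coefficient vanishes. If $m\ge0$, it equals
$$\frac{z^m\,\Phi_{m,j,x}(z)}{r\,(N)_{m+1}}.$$
At $z=0$ we have $N=\frac{a+1}r$, so the denominator is $(rm+a+1)\big(\frac{a+1}r\big)_m\ne0$. By (13),
$$\Phi_{m,j,x}(0)=\frac{\Delta^j(x^{rm+a+1})}{j!}.$$
Comparison with (10) for $Y=\mathsf C_{rm+a+1}$ proves part 1.

*Part 2.* If $\mu\ne\emptyset$, formula (11) expresses $H_g(\mu,z)/w(z)$ as a finite linear combination of coefficients of $\mathcal B(z)$, with scalars independent of $z$. So it is regular.

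Now let $\mu=\emptyset$ and $g\ge1$. Only hooks contribute to the coefficient of $p_z$ in $e^{u\mathsf C}e^{p_1}$. The hook with arm length $i$ has dimension $\binom{z-1}i$ and character $(-1)^{z-1-i}$ on a $z$-cycle. Its eigenvalue under $e^{u\mathsf C}$ is $G_z(i+\frac12)$. Therefore
$$[p_z]\,H=\frac{1}{z^2}\,\frac{\Delta^{z-1}G_z(\frac12)}{(z-1)!}.$$
Genus $g$ corresponds to $u^{N+m}$ with $rm+a+2=2g$, which forces $m\ge0$. By (12),
$$\frac{H_g(z)}{w(z)}=\frac{z^{m-1}\,\Phi_{m,-1,1/2}(z)}{r\,(N)_{m+1}}.$$
By (13), $\Phi_{m,-1,1/2}(0)=[v^{2g}]\,1=0$. So this function is regular too. ∎

## 6. A characterisation of the completed cycle

For a nonempty partition $\nu$, let $K_\nu\in\mathbb Q[S_d]$ be the sum, over all sets of disjoint cycles of lengths $\nu_1,\dots,\nu_\ell$, of their product. Cycles of length one are part of the choice. These elements are central. They act on $\Lambda$ diagonally in the Schur basis, and
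$$K_\nu e^{p_1}=\frac{p_\nu}{\mathfrak z(\nu)}\,e^{p_1}.\tag{14}$$

Let $\mathcal P_r$ be the set of nonempty partitions $\nu$ for which
$$r=2g(\nu)-2+\ell(\nu)+|\nu|$$
for some integer $g(\nu)\ge0$. Call an operator *admissible* if it has the form
$$F_\rho=\sum_{\nu\in\mathcal P_r}\rho_\nu K_\nu,\qquad\rho_{(r+1)}=1.$$
The operator $\mathsf C_{r+1}$ is admissible, by the combinatorial formula for the completion coefficients in [OP1, §0.4]. Define $H^\rho_g(\mu)$ as in (1), with $F_\rho$ in place of $\mathsf C_{r+1}$.

**Proposition 7.** *There is at most one admissible operator such that $H_g^\rho(\mu,z)/w(z)$ is regular for all $(g,\mu)\ne(0,\emptyset)$.*

*Proof.* We use the standard description of $H^\rho_g(\mu)$ by covers, which follows from monodromy and the exponential formula; compare [DKPS, §1.1].

Fix $m$ points of $\mathbb A^1$. A *configuration* consists of:

* a possibly disconnected smooth cover $Y\to\mathbb P^1$, with labelled poles of orders $\mu_i$, branched only over $\infty$ and the $m$ points;
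* for each $j$, a subset $\Sigma_j$ of the $j$-th fibre that contains all ramification points of that fibre and has profile $\nu^j\in\mathcal P_r$.

For each $j$, remove discs around $\Sigma_j$ and glue in a connected surface of genus $g(\nu^j)$ with $\ell(\nu^j)$ boundary circles. Then $m!\,H^\rho_g(\mu)$ counts the configurations whose glued surface is connected, each with weight $\prod_j\rho_{\nu^j}/|\mathrm{Aut}|$. By Riemann–Hurwitz, the glued surface has genus $g$.

Put $\kappa(\nu)=2g(\nu)-2+\ell(\nu)=r-|\nu|$. If $\nu\in\mathcal P_r$ and $\nu\ne(r+1)$, then $\kappa(\nu)\ge0$ and every part of $\nu$ is at most $r-1$.

Suppose $\rho\ne\rho'$ both have the regularity property. Choose $\nu$ with $\rho_\nu\ne\rho'_\nu$ and $\kappa(\nu)$ minimal. Put $g=g(\nu)$ and $\ell=\ell(\nu)$; note that $(g,\ell)\neq(0,1)$. We compare the two counts in genus $g$ with pole orders
$$(\nu_1,\dots,\nu_{\ell-1},z),\qquad z=\nu_\ell+re,\quad e\ge0.$$

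Take a configuration whose two weights differ. Let $J=\{j:\nu^j\ne(r+1)\}$. Some $j_0\in J$ has $\rho_{\nu^{j_0}}\ne\rho'_{\nu^{j_0}}$, and so $\kappa(\nu^{j_0})\ge\kappa(\nu)$.

For a component $Y_\alpha$ of $Y$, let $g_\alpha$ be its genus, $\ell_\alpha$ its number of poles, and $n_\alpha$ its number of points in $\bigcup_{j\in J}\Sigma_j$. Then $\ell_\alpha\ge1$, and $n_\alpha\ge1$ by connectedness. Additivity of the Euler characteristic gives
$$\kappa(\nu)=2g-2+\ell=\sum_{j\in J}\kappa(\nu^j)+\sum_\alpha(2g_\alpha-2+\ell_\alpha+n_\alpha).$$
All summands are nonnegative, and the one for $j_0$ is already at least the left side. Hence $g_\alpha=0$ and $\ell_\alpha=n_\alpha=1$ for every $\alpha$. Connectedness then forces $J=\{j_0\}$.

Each $Y_\alpha$ is thus a polynomial. By Riemann–Hurwitz, its degree is congruent modulo $r$ to its local degree at the point of $\Sigma_{j_0}$. These local degrees lie in $\{1,\dots,r-1\}$, so they are $\nu_1,\dots,\nu_\ell$, in the order of the poles.

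The first $\ell-1$ components are therefore cyclic covers, of weights $1/\nu_i$. The last is a polynomial of degree $z$, with a marked point of local degree $\nu_\ell$ and $e$ further critical points of local degree $r+1$.

A $z$-cycle has $z^{c-1}$ factorisations into $c$ cycles of prescribed lengths $l_i\ge2$ with $\sum(l_i-1)=z-1$ [GJ]. So the weighted number of these polynomials is $z^{e-1}$. This also holds when $\nu_\ell=1$: there is one factor fewer, but there are $z$ choices of the marked point.

Finally, $m=e+1$, there are $m$ choices of $j_0$, and $e=\lfloor z/r\rfloor$. Hence
$$\frac{(H^\rho_g-H^{\rho'}_g)(\nu_1,\dots,\nu_{\ell-1},z)}{w(z)}=\frac{\rho_\nu-\rho'_\nu}{\nu_1\cdots\nu_{\ell-1}}\cdot\frac{z^{e-1}}{e!\,w(z)}=\frac{\rho_\nu-\rho'_\nu}{\nu_1\cdots\nu_{\ell-1}}\cdot\frac1{rz}.$$
This has a pole at $z=0$, a contradiction. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** We prove the two identities (4).

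The $u^0$ coefficient of $V$ is $p_1$. So the $u^1$ coefficient of $e^V=e^{uF}e^{p_1}$ reads
$$Fe^{p_1}=\sum_{\nu\in\mathcal P_r}V_{g(\nu)}(\nu)\frac{p_\nu}{|\mathrm{Aut}\,\nu|}\,e^{p_1}.$$
Since $F$ is diagonal in the Schur basis, (14) gives $F=F_\rho$ with
$$\rho_\nu=V_{g(\nu)}(\nu)\prod_i\nu_i.$$
By (7), $\rho_{(r+1)}=1$, so $F$ is admissible. By Proposition 4, $H_g^\rho=V_g$.

The operator $F$ has the regularity property by Proposition 5, and $\mathsf C_{r+1}$ has it by Lemma 6(2). Proposition 7 gives
$$F=\mathsf C_{r+1},\qquad V=H.$$

Now expand (11) coefficientwise at $z=0$. Since $V=H$, Proposition 5 shows that the left side has Taylor series $\sum_kz^kV_{k,a}$. By Proposition 4, the Taylor series of $e^{p_1}\mathcal B(z)$ is therefore
$$\sum_kz^k\,e^{-uF}\big(V_{k,a}e^V\big)=\sum_kz^kW_{k,a}.$$
Take the coefficient of $z^ku^k$. By (5) and Lemma 6(1),
$$F_{\tau_{k,a}}e^{p_1}=\frac{\mathsf C_{rk+a+1}e^{p_1}}{\big(\frac{a+1}r\big)_k}.$$
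Both operators are diagonal in the Schur basis, so they are equal. This proves (4), and Proposition 3 gives the theorem. ∎

**Proof of Corollary B.** For $r=1$ we have $\Theta=1$, so the invariants are the ordinary ones. Comparing Theorem A for $r$ with Theorem A for $1$ gives the stated identity for disconnected domains with no degree-zero component.

The map from a space of disconnected relative maps to the product of the connected spaces sends the virtual class to the product class [AF]. On domains it contracts only trivial cylinders, along which $\delta\ne0$. By Lemma 1, $\Theta$ is pulled back from the product of the operators of the factors. The descendant classes are also pulled back, and $\zeta$ is additive over components. So both theories satisfy the same exponential relation between connected and disconnected invariants, and the connected identity follows.

For the last assertion, let $\xi$ be the divisor class on a symmetric power of $X$ given by the divisors containing $x$. The Fantechi–Pandharipande branch divisor [FP] is the determinant divisor of $Rf_*[\mathcal O\to\mathcal R]$ on $M\times X$. Its line bundle restricts on $M\times\{x\}$ to $\langle\mathcal R,f^*\mathcal O(x)\rangle$. So $\xi$ pulls back from $\mathrm{Sym}^{rm}X$ to $r\zeta$.

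Leigh's branch divisor is $1/r$ times this divisor, so $\xi$ pulls back from $\mathrm{Sym}^mX$ to $\zeta$. Since $\xi^m$ is the class of a point, the virtual degree of his branch morphism is $\int\zeta^m$. ∎

**The $r$-ELSV formula.** On $\overline{\mathcal M}^{1/r}_{g,\bar\mu}$ we have
$$\frac1{e_{1/r}(R\pi_*L)}=\sum_jr^{\chi+j}c_j(-R\pi_*L),\qquad\chi=m-\ell-\sum_i\lfloor\mu_i/r\rfloor+1-g,$$
by Riemann–Roch. Substitute this into (6) and use that the dimension is $3g-3+\ell$. Then $V_g(\mu)$ is exactly the right side of (2). So the identity $V=H$ gives a new proof of (2).
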